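\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cl}{cl}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\un}{\underline}
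\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\ha}{I_{\mathcal F,M}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{On the Difference between Length and Multiplicities of Good Systems of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a finitely generated module over a Noetherian local ring $(R,\fm)$, and let $\F$ be a filtration of $M$ by submodules of increasing dimension. N.~T.~Cuong and D.~T.~Cuong attached to each good system of parameters $\un x$ a difference $\ha(\un x)$ between length and multiplicities. They proved that $M$ is sequentially generalized Cohen-Macaulay exactly when this difference is bounded for some $\F$. We determine its size for every $M$ and $\F$. Up to constant factors independent of $\un x$, the number $\ha(x_1^2,\ldots,x_d^2)$ is the length of the submodule killed by $\un x$ in an explicit sum of local cohomology modules. The lower bound has a sharp form without constants. It follows that $M$ is sequentially generalized Cohen-Macaulay as soon as $\ha(x_1^2,\ldots,x_d^2)<n$ for one good system of parameters in $\fm^n$. For the classical difference $\ell(M/\un xM)-e(\un x;M)$, the results hold for all systems of parameters and no squaring is needed.
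\end{abstract}

\section{Introduction}

Consider a finitely generated module $M$ of dimension $d$ over a Noetherian local ring $(R,\fm)$, and a system of parameters $\un x=(x_1,\ldots,x_d)$ of $M$. The number
$$I_M(\un x)=\ell(M/\un xM)-e(\un x;M)$$
vanishes precisely for Cohen-Macaulay modules. It is bounded independently of $\un x$ precisely for the generalized Cohen-Macaulay modules of Cuong, Schenzel and Trung \cite{cst}. For modules with associated primes of several dimensions, N.~T.~Cuong and D.~T.~Cuong \cite{cc1} introduced a finer difference. Let $\F: M_0\subset\ldots\subset M_t=M$ be a filtration whose dimensions $d_k=\dim M_k$ increase strictly. One calls $\un x$ \emph{good} with respect to $\F$ if $M_k\cap(x_{d_k+1},\ldots,x_d)M=0$ for all $k<t$, and then puts
$$\ha(\un x)=\ell(M/\un xM)-\sum_{k=0}^te(x_1,\ldots,x_{d_k};M_k).$$
Write $\un x(\un n)=(x_1^{n_1},\ldots,x_d^{n_d})$. The main theorem of \cite{cc2} (Theorem 5.2 there) asserts the equivalence of three conditions: $M$ is sequentially generalized Cohen-Macaulay in the sense of \cite{cn}; for some $\F$ the function $\ha$ is bounded; for some $\F$ and $\un x$ the function $\ha(\un x(\un n))$ is constant. By \cite[Theorem 5.5]{cc2}, constancy can be detected by the equality $\ha(\un x)=\ha(x_1^2,\ldots,x_d^2)$.

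The closest later result is due to Cuong, Cuong and Truong \cite{cct}. Extending the polynomial type $p(M)$ of \cite{c}, they showed that the least degree $p_\F(M)$ of a polynomial bounding $\ha(\un x(\un n))$ from above does not depend on $\un x$. When $\F$ is the dimension filtration and $R$ is a quotient of a Cohen-Macaulay ring, they identified this degree with the dimension of the non-sequentially Cohen-Macaulay locus. They left its description for a general $\F$ open. For more on this locus and its dimension see \cite{gn,cnl}, and for a characterization of sequentially generalized Cohen-Macaulay modules by boundedness of adjusted Hilbert coefficients see \cite{clt}. In another direction, Klein, Ma, Quy, Smirnov and Yao \cite{kmqsy} bounded the \emph{ratio} of length and multiplicity uniformly on both sides, and Klein \cite{k} characterized finiteness of local cohomology by the asymptotic behaviour of Koszul cohomology. To our knowledge, no estimate of the \emph{difference} that is two-sided and uniform in $\un x$ has been available, even for $I_M(\un x)$.

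We prove such an estimate for all $R$, $M$ and $\F$. Let $D_i$ be the largest submodule of $M$ of dimension at most $i$. Let $F_i$ be the largest member of $\F$ of dimension at most $i$, or zero if there is none. Form the Artinian module
$$H=\bigoplus_{j<i}H^j_\fm(D_i/D_{i-1})\ \oplus\ \bigoplus_iH^i_\fm(D_i/F_i).$$
Our main result (Theorem \ref{main}) gives a constant $C$, depending only on $M$ and $\F$, such that
\begin{equation*}\tag{*}
C^{-1}\,\ell\big(0:_H\un x(\un n)\big)\ \le\ \ha(\un x(\un n))\ \le\ C\,\ell\big(0:_H\un x(\un n)\big)
\end{equation*}
for every good system of parameters $\un x$ and all $n_1,\ldots,n_d\ge2$. The exponent $1$ cannot be allowed in general. It can be allowed for the filtration $0\subset M$, where we obtain
$$C^{-1}\sum_{j<d}\ell\big(0:_{H^j_\fm(M)}\un x\big)\ \le\ I_M(\un x)\ \le\ C\sum_{j<d}\ell\big(0:_{H^j_\fm(M)}\un x\big)$$
for every system of parameters. The boundedness criterion of \cite{cc2} is the consequence of (*) that $\ha$ is bounded if and only if $\ell(H)<\infty$.

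We now describe the contents of the sections.

Section 2 sets up filtrations in a form that is stable under localization, and determines the support of the Matlis dual $W$ of $H$.

Section 3 contains the main step. Suppose for simplicity that $R$ is complete with algebraically closed residue field, and put $B=R/\Ann W$. Theorem \ref{lower} gives in particular
$$\ha(x_1^2,\ldots,x_d^2)\ \ge\ \ell\big(B/\overline{\un xB}\big),$$
where the bar denotes integral closure. We deform the parameters so that one of their zeros moves away from the closed point along a curve in $\Supp W$. Each such move lowers $\ha$ by at least one, and the move can be repeated $\ell(B/\overline{\un xB})-1$ times.

In Section 4 we prove the upper bound and deduce (*). This part combines standard arguments with the inequalities of \cite{kmqsy}.

In Section 5 we show that $M$ is sequentially generalized Cohen-Macaulay if and only if
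$$\ha(x_1^2,\ldots,x_d^2)<n$$
for some $\F$, some $n$ and a single good system of parameters in $\fm^n$ (Theorem \ref{char}). Likewise $M$ is generalized Cohen-Macaulay once $I_M(\un x)<n$ for a single system of parameters in $\fm^n$. Both thresholds are optimal.

Section 6 gives the order of growth of $\ha(\un x(\un n))$ in all the variables $n_1,\ldots,n_d$ at once. In particular we compute $p_\F(M)$ for every filtration over every Noetherian local ring, which answers the question of \cite{cct}.

\section{Preliminary}

Rings are commutative and Noetherian, and $(R,\fm)$ is local. Modules other than local cohomology modules are finitely generated. We put $\dim0=-\infty$ and $\depth0=\infty$. In Sections 2 to 4 the module $M$ may have dimension less than $d$, since this happens after localization.

Let $\un y=(y_1,\ldots,y_i)$ be a sequence in $\fm$ with $\ell(N/\un yN)<\infty$. Then $e(\un y;N)$ denotes the Euler characteristic of the Koszul homology $H_\bullet(\un y;N)$; for $i=0$ it is $\ell(N)$. It is additive in $N$ and non-negative, and it vanishes if and only if $\dim N<i$. If $t\in\fm$ and $\ell(N/(\un y,t)N)<\infty$, then
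\begin{align}
e(\un y,t;N)&=e(\un y;N/tN)-e(\un y;0:_Nt),\label{rec}\\
e(\un y,t;N)&=\sum_Pe(t;R/P)\,e(\un y;N_P),\label{assoc}
\end{align}
where $P$ runs over the primes in $\Supp N/\un yN$ with $\dim R/P=1$. See \cite{ab} and \cite[Section 4.7]{bh}.

\begin{definition}
(1) A \emph{$d$-filtration} of $M$ is an increasing family $\F=(F_i)_{i\in\mathbb Z}$ of submodules such that $\dim F_i\le i$ for all $i$ and $F_d=M$. It is \emph{trivial} if $F_{d-1}=0$. The \emph{dimension filtration} $\D=(D_i)$ consists of the largest submodules $D_i$ of dimension at most $i$.

(2) A sequence $\un x=(x_1,\ldots,x_d)$ in $\fm$ is \emph{good} for $\F$ if $\ell(M/\un xM)<\infty$ and $F_i\cap(x_{i+1},\ldots,x_d)M=0$ for $0\le i<d$. Then $x_{i+1},\ldots,x_d$ kill $F_i$, so we may put
$$\ha(\un x)=\ell(M/\un xM)-\sum_{i=0}^de(x_1,\ldots,x_i;F_i).$$

(3) A \emph{frame} for $\F$ is a chain of ideals $R\supseteq\fc_1\supseteq\ldots\supseteq\fc_d$ such that $F_{j-1}\cap\fc_jM=0$ for $j=1,\ldots,d$.
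\end{definition}

\begin{remark}\label{rmk}
(i) Let $\dim M=d$. Reindexing a filtration $M_0\subset\ldots\subset M_t$ as in the Introduction gives a $d$-filtration with the same good systems of parameters and the same function $\ha$. Good systems of parameters exist for $\D$ by \cite{cc1}, hence for every $\F$, since $F_i\subseteq D_i$.

(ii) If $\un x$ is good, then so is $\un x(\un n)$, and the ideals $\fc_j=(x_j,\ldots,x_d)$ form a frame. The trivial filtration has the frame $\fc_1=\ldots=\fc_d=R$.

(iii) If $(\fc_j)$ is a frame, $x_j\in\fm\cap\fc_j$ for all $j$, and $\ell(M/\un xM)<\infty$, then $\un x$ is good.
\end{remark}

The following reduction comes from \cite{cc1}. We prove it in the generality we need.

\begin{lemma}\label{reduce}
Let $d\ge1$ and let $\un x$ be good for $\F$. Put $M'=M/x_dM$ and $\un x'=(x_1,\ldots,x_{d-1})$. Let $\F'$ be the $(d-1)$-filtration of $M'$ in which $F'_i$ is the image of $F_i$ for $i\le d-2$. Then $\un x'$ is good for $\F'$, and
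$$\ha(\un x)=I_{\F',M'}(\un x')+e\big(\un x';(0:_Mx_d)/F_{d-1}\big).$$
In particular $\ha(\un x)\ge0$. If $(\fc_j)$ is a frame for $\F$ with $x_d\in\fc_d$, then $\fc_1,\ldots,\fc_{d-1}$ is a frame for $\F'$.
\end{lemma}

\begin{proof}
If $x_d\in\fc$ and $F_i\cap\fc M=0$, the modular law gives $(F_i+x_dM)\cap\fc M=x_dM$. This proves the assertions on goodness and frames. Since $F_i\cap x_dM=0$, we have $F'_i\cong F_i$ for $i\le d-2$. The formula now follows from \eqref{rec}. Non-negativity follows by induction, because the difference is zero when $d=0$.
\end{proof}

\begin{definition}
A $d$-filtration $\F$ is \emph{tight} if
$$\depth D_i/D_{i-1}\ge i\quad\text{and}\quad\dim D_i/F_i<i\qquad\text{for all }i.$$
\end{definition}

The depth conditions say that $M$ is sequentially Cohen-Macaulay.

\begin{lemma}\label{tight}
Let $\F$ be tight.

(i) Every non-zero submodule of $D_i$ has non-zero intersection with $F_i$. In particular $\Ass D_i=\Ass F_i$.

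(ii) The map $H^j_\fm(F_j)\to H^j_\fm(M)$ is surjective for every $j$.
\end{lemma}

\begin{proof}
(i) Let $0\ne N\subseteq D_i$ and $a=\dim N$. Then $N\subseteq D_a$, and $N$ does not embed in $D_a/F_a$, which has smaller dimension. So $0\neq N\cap F_a\subseteq N\cap F_i$.

(ii) We have $\dim D_j/F_j<j$ and $\depth M/D_j>j$. Hence $H^j_\fm(M/F_j)=0$.
\end{proof}

The dimension filtration need not commute with completion. The next lemma gets around this.

\begin{lemma}\label{base}
Let $R\to S$ be a flat homomorphism of local rings, which need not be a local homomorphism. Let $r$ be an integer such that $\dim N\otimes S\le\dim N+r$ for all $R$-modules $N$. Then $G_i=F_{i-r}\otimes S$ defines a $(d+r)$-filtration $\G$ of $M\otimes S$. It is tight if and only if
\begin{equation}\label{cond}
\depth\big((D_i/D_{i-1})\otimes S\big)\ge i+r,\quad\dim\big((D_i/F_i)\otimes S\big)<i+r\quad\text{for all }i.
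\end{equation}
\end{lemma}

\begin{proof}
Let $(E_i)$ be the dimension filtration of $M\otimes S$. Then $D_i\otimes S\subseteq E_{i+r}$. It suffices to show that each of the two conditions forces equality here.

If \eqref{cond} holds, then $(M/D_i)\otimes S$ has depth greater than $i+r$. So it has no non-zero submodule of dimension at most $i+r$, and equality follows.

Let $\G$ be tight and put $\fa=\Ann F_i$. By Lemma \ref{tight}(i), some power $\fa^n$ kills $E_{i+r}$. Flatness gives $E_{i+r}\subseteq(0:_M\fa^n)\otimes S\subseteq D_i\otimes S$.
\end{proof}

Taking $S=R_\fp$ and $r=-\dim R/\fp$, we obtain a filtration $\F_\fp$ of $M_\fp$. Put
$$Z(\F)=\{\fp\in\Spec R:\ \F_\fp\text{ is not tight}\}\subseteq\Supp M.$$

Let $K^j(N)$ be the Matlis dual of $H^j_\fm(N)$. It is a finitely generated $\widehat R$-module of dimension at most $j$, and of dimension exactly $j$ if $j=\dim N$. The Matlis dual of the module $H$ of the Introduction is
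$$W=W(\F)=\bigoplus_{j<i}K^j(D_i/D_{i-1})\ \oplus\ \bigoplus_iK^i(D_i/F_i).$$
Thus $\ell(W/JW)=\ell(0:_HJ)$ for every ideal $J$ of $R$.

By a \emph{scalar extension} of $R$ we mean a flat local homomorphism $R\to S$ such that $S$ is complete, $\fm S$ is its maximal ideal, and $S/\fm S$ is algebraically closed. One always exists \cite[$0_{\rm III}$, 10.3.1]{ega}. Scalar extension preserves lengths, dimensions, multiplicities, frames and goodness, and therefore the numbers $\ha(\un x)$. It takes the injective hull of $R/\fm$ to that of $S/\fm S$, so $K^j(N\otimes S)\cong K^j(N)\otimes_{\widehat R}S$.

\begin{proposition}\label{locus}
For every scalar extension $S$ of $R$,
$$Z(\F\otimes S)=\Supp(W\otimes_{\widehat R}S).$$
If $\F$ is trivial, this set is also the support of $\bigoplus_{j<d}K^j(M)\otimes_{\widehat R}S$.
\end{proposition}

\begin{proof}
Let $\fp\in\Spec S$ and $s=\dim S/\fp$. By local duality, $\fp$ lies in the support of $K^j(N\otimes S)$ if and only if $H^{j-s}_{\fp S_\fp}(N\otimes S_\fp)\ne0$. So $\fp\notin\Supp(W\otimes S)$ if and only if \eqref{cond} holds for $R\to S_\fp$ with $r=-s$. Now apply Lemma \ref{base}.

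By Lemma \ref{tight}(i), a trivial $(d-s)$-filtration is tight if and only if the module has depth at least $d-s$. This gives the second assertion.
\end{proof}

\section{A lower bound for $\ha(\un x)$}

In this section we bound $\ha(\un x)$ from below by the colength of an integrally closed ideal on $Z(\F)$. We begin with a criterion for tightness. It extends the characterization of sequentially Cohen-Macaulay modules in \cite{cc1} from powers of good systems of parameters to a class of sequences which is stable under our deformations.

\begin{proposition}\label{vanish}
Let $(\fc_j)$ be a frame for a $d$-filtration $\F$, and let $\un x$ be a good sequence with $x_j\in\fm\fc_j$ for all $j$. If $\ha(\un x)=0$, then $\F$ is tight.
\end{proposition}

\begin{proof}
We use induction on $d$; every $0$-filtration is tight. Let $d\ge1$ and keep the notation of Lemma \ref{reduce}. Put $U=0:_Mx_d$. That lemma and the inductive hypothesis show that $\F'$ is tight and that $\dim U/F_{d-1}<d-1$.

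Let $(D'_i)$ be the dimension filtration of $M'$. Put $D=D_{d-1}$ and $N=M/D$. Every $\fq\in\Ass N$ has $\dim R/\fq=d$, so $x_d$ is a non-zerodivisor on $N$. Hence $U\subseteq D$, and the sequence
\begin{equation}\label{ses}
0\longrightarrow D/x_dD\longrightarrow M'\longrightarrow N/x_dN\longrightarrow0
\end{equation}
is exact.

\emph{Step 1: $\fc_dD=0$.} Consider the submodule $L=\fc_dD/x_dD$ of $M'$. Let $\fq$ be a prime with $\dim R/\fq=d-1$. If $x_d\notin\fq$, then $L_\fq=0$. Suppose that $x_d\in\fq$. The module $U_\fq=(F_{d-1})_\fq$ has zero intersection with $x_dM_\fq$, so $x_d$ acts injectively on $x_dM_\fq$. It acts nilpotently on $D_\fq$, which has finite length. Therefore $x_dD_\fq=0$, that is, $D_\fq=U_\fq=(F_{d-1})_\fq$. This module is killed by $\fc_d$, so again $L_\fq=0$.

Thus $\dim L\le d-2$. For $d=1$ this says $L=0$. For $d\ge2$ we have $L\subseteq D'_{d-2}$ and
$$L\cap F'_{d-2}\subseteq\fc_{d-1}M'\cap F'_{d-2}=0,$$
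so $L=0$ by Lemma \ref{tight}(i). Hence $\fc_dD=x_dD\subseteq\fm\fc_dD$, and Nakayama's lemma gives $\fc_dD=0$. In particular $U=D$ and $\dim D/F_{d-1}<d-1$.

\emph{Step 2: $\depth N\ge d$.} Multiplication by $x_d$ induces an exact sequence
$$0\longrightarrow N\stackrel{\alpha}{\longrightarrow}M\longrightarrow M'\longrightarrow0.$$
For $j\le d-2$ the map $H^j_\fm(F_j)\cong H^j_\fm(F'_j)\to H^j_\fm(M')$ is surjective by Lemma \ref{tight}(ii), and it factors through $H^j_\fm(M)$. It follows that $H^j_\fm(\alpha)$ is injective for $j\le d-1$.

Write $x_d=\sum g_ac_a$ with $g_a\in\fm$ and $c_a\in\fc_d$. By Step 1, multiplication by $c_a$ induces a map $\alpha_a:N\to M$, and $\alpha=\sum g_a\alpha_a$. So $H^j_\fm(\alpha)$ kills the socle of $H^j_\fm(N)$. For $j\le d-1$ this Artinian module therefore has zero socle, and so it is zero.

\emph{Step 3.} By Step 1, \eqref{ses} embeds $D$ in $M'$. By Step 2, the cokernel has depth at least $d-1$, so it has no non-zero submodule of dimension at most $d-2$. Hence $D'_i=D_i$ for $i\le d-2$, and the tightness conditions for these $i$ are inherited from $\F'$. The exact sequence
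$$0\longrightarrow D/D_{d-2}\longrightarrow M'/D'_{d-2}\longrightarrow N/x_dN\longrightarrow0$$
gives $\depth D/D_{d-2}\ge d-1$. The remaining conditions were obtained in Steps 1 and 2.
\end{proof}

For the next two statements, let $R$ be complete with algebraically closed residue field $k$, and fix an ideal $\fb$. For an ideal $J$, let $\cl(J)$ be the preimage in $R$ of the integral closure of $J(R/\fb)$. We call $J$ \emph{closed} if $\cl(J)=J$.

An \emph{arc} is the natural map $\theta:R\to V$ to the normalization $V$ of $R/\fp$, where $\fp\supseteq\fb$ is a prime with $\dim R/\fp=1$. The ring $V$ is a complete discrete valuation ring with residue field $k$. We write $v(a)\le\infty$ for the order of $\theta(a)$, and $v(J)$ for the least value of $v$ on $J$.

Part (i) below is a form of the classical curve criterion for integral dependence. Part (ii) is a version of Watanabe's theorem on chains of integrally closed ideals \cite[Theorem 2.1]{w}. Such chains are also used to bound lengths from below in \cite[Lemma 3.1]{kmqsy}.

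\begin{lemma}\label{arc}
(i) If $f\in\fm\setminus\cl(J)$, there is an arc with $v(f)<v(J)$.

(ii) If $s=\ell(R/\cl(J))$ is finite, there are $f_1,\ldots,f_s\in R$ such that
\begin{equation}\label{chain}
f_a\notin\cl\big(J+(f_1,\ldots,f_{a-1})\big)\qquad\text{for }a=1,\ldots,s.
\end{equation}
\end{lemma}

\begin{proof}
(i) By \cite[Proposition 1.1.5]{hs}, $R/\fb$ has a quotient domain $B_0$ in which $f$ is not integral over $JB_0$. In particular $f\neq0$ in $B_0$. Let $B_1=B_0[J/f]$. The fractions $g/f$ with $g\in J$ generate a proper ideal of $B_1$, since otherwise clearing denominators would give an equation of integral dependence. So these fractions and $\fm$ generate a maximal ideal $\mathfrak M$ with residue field $k$.

Extend $f$ to a system of parameters of the domain $(B_1)_{\mathfrak M}$, and factor out a prime of dimension one containing the other parameters. We get a one-dimensional local domain $B_2$ in which $f\ne0$. Let $\fp$ be the kernel of $R\to B_2$. The local extension $R/\fp\subseteq B_2$ is birational, essentially of finite type and trivial on residue fields. Since $R$ is universally catenary, the dimension formula \cite[Theorem 15.6]{mat} gives $\dim R/\fp=1$. A valuation ring of the fraction field which dominates $B_2$ contains the normalization $V$ of $R/\fp$, and hence equals $V$. Therefore $v(g)>v(f)$ for all $g\in J$.

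(ii) We may assume $s\ge1$. The ideals $R$ and $\fm$ are then closed and contain $\cl(J)$. Let $L$ be a closed ideal with $\cl(J)\subsetneq L\subseteq\fm$. By (i) there is an arc with $v(L)<v(J)$. The ideal $L'=\{a\in L:v(a)>v(L)\}$ is closed and contains $J$. Since $V$ has residue field $k$, we have $\ell(L/L')=1$. Repeating this, we obtain closed ideals
$$\cl(J)=L_0\subsetneq L_1\subsetneq\ldots\subsetneq L_s=R.$$
Take $f_a\in L_a\setminus L_{a-1}$.
\end{proof}

We come to the deformation step.

\begin{proposition}\label{deform}
Let $R$ be complete with algebraically closed residue field, and assume that $V(\fb)=Z(\F)$. Let $(\fc_j)$ be a frame, let $\un x$ be a good sequence with $x_j\in J\fc_j$ for all $j$, and let $f\in\fm\setminus\cl(J)$. Then there are a scalar extension $S$ of $R$ and a sequence $\un y$, good for $\F\otimes S$, such that $y_j\in(J+fR)\fc_jS$ for all $j$ and
$$\ha(\un x)\ \ge\ I_{\F\otimes S,M\otimes S}(\un y)+1.$$
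\end{proposition}

\begin{proof}
Note that $J\subseteq\fm$. By Lemma \ref{arc}(i), choose an arc $\theta:R\to V$ with $v(f)<v(J)$. Its kernel $\fp$ lies in $Z(\F)$. Put $A=R[[T]]$, and extend $\theta$ to $A$ by sending $T$ to a uniformizer of $V$. The extended map is surjective, because $V$ is complete and has the same residue field as $R$. Let $P$ be its kernel and let $Q=\fm A$. These are distinct primes with $\dim A/P=\dim A/Q=1$.

For $g\in J$ we have $v(g)>v(f)$, so there is $h_g\in A$ with $g-Th_gf\in P$. Write $x_j=\sum_ag_{ja}c_{ja}$ with $g_{ja}\in J$ and $c_{ja}\in\fc_j$, and define
$$y_j=\sum_a(g_{ja}-Th_{g_{ja}}f)\,c_{ja}.$$
Then
$$y_j\equiv x_j\pmod T,\qquad y_j\in P\fc_j,\qquad y_j\in(J+fR)\fc_jA\subseteq Q.$$

Put $\widetilde M=M\otimes A$ and $\widetilde F_i=F_i\otimes A$. The module $\widetilde M/(\un y,T)\widetilde M=M/\un xM$ has finite length. Let $\Lambda$ be the finite set of primes $P'\in\Supp\widetilde M/\un y\widetilde M$ with $\dim A/P'=1$. Since $\fp\in\Supp M$, both $P$ and $Q$ belong to $\Lambda$.

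For $P'\in\Lambda$, the map $R\to A_{P'}$ satisfies the hypothesis of Lemma \ref{base} with $r=0$. So the modules $(\widetilde F_i)_{P'}$ form a $d$-filtration of $\widetilde M_{P'}$. By flatness $(\fc_jA_{P'})$ is a frame for it, and $\un y$ is good by Remark \ref{rmk}(iii). Denote the corresponding difference by $I_{P'}$. It is non-negative by Lemma \ref{reduce}.

Formula \eqref{assoc} gives
$$\ell(M/\un xM)\ \ge\ e(T;\widetilde M/\un y\widetilde M)=\sum_{P'\in\Lambda}e(T;A/P')\,\ell(\widetilde M_{P'}/\un y\widetilde M_{P'}).$$
The elements $y_{i+1},\ldots,y_d$ kill $\widetilde F_i$. So the support of $\widetilde F_i/(y_1,\ldots,y_i)\widetilde F_i$ lies in that of $\widetilde M/\un y\widetilde M$. As $T$ is a non-zerodivisor on $\widetilde F_i$, formulas \eqref{rec} and \eqref{assoc} give
\begin{align*}
e(x_1,\ldots,x_i;F_i)&=e(y_1,\ldots,y_i,T;\widetilde F_i)\\
&=\sum_{P'\in\Lambda}e(T;A/P')\,e\big(y_1,\ldots,y_i;(\widetilde F_i)_{P'}\big).
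\end{align*}
Subtracting, we obtain
\begin{equation}\label{semi}
\ha(\un x)\ \ge\ \sum_{P'\in\Lambda}e(T;A/P')\,I_{P'}\ \ge\ I_P+I_Q.
\end{equation}

We claim that $I_P\ge1$. In the two-dimensional local domain $A/\fp A$, the prime $P/\fp A$ is neither zero nor maximal. So the closed fibre of the flat local map $R_\fp\to A_P$ is a one-dimensional domain. Extension along this map therefore raises depth and dimension by exactly one. Thus \eqref{cond} for $R\to A_P$ with $r=0$ is equivalent to \eqref{cond} for $R\to R_\fp$ with $r=-1$. The latter fails, because $\fp\in Z(\F)$. By Lemma \ref{base}, the filtration of $\widetilde M_P$ is not tight. Since $y_j\in P\fc_j$, Proposition \ref{vanish} proves the claim.

Finally, let $S$ be a scalar extension of $A_Q$. It is also a scalar extension of $R$, and $I_Q=I_{\F\otimes S,M\otimes S}(\un y)$. The result follows from \eqref{semi}.
\end{proof}

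We return to an arbitrary local ring $R$.

\begin{theorem}\label{lower}
Let $\F$ be a $d$-filtration of $M$, let $S$ be a scalar extension of $R$, and put $B=S/\Ann(W\otimes_{\widehat R}S)$. Let $(\fc_j)$ be a frame, $J$ an ideal of $R$, and $\un x$ a good sequence with $x_j\in J\fc_j$ for all $j$. Then
$$\ha(\un x)\ \ge\ \ell\big(B/\overline{JB}\big).$$
\end{theorem}

\begin{proof}
The length on the right is finite, since $J$ contains $\un x$. Pass to $S$. By Proposition \ref{locus} and Lemma \ref{arc}(ii), it suffices to prove the following assertion for all rings and filtrations at once.

\emph{Let $R$ be complete with algebraically closed residue field, and let $V(\fb)=Z(\F)$. If $\un x$ is good, $x_j\in J\fc_j$ for all $j$, and $f_1,\ldots,f_s$ satisfy \eqref{chain}, then $\ha(\un x)\ge s$.}

We use induction on $s$. The case $s=0$ is in Lemma \ref{reduce}. If $s=1$, then $\cl(J)\neq R$, so $J$ and $\fb$ are proper ideals. Hence $x_j\in\fm\fc_j$ and $\fm\in Z(\F)$, and Proposition \ref{vanish} gives $\ha(\un x)\ge1$.

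Let $s\ge2$. Condition \eqref{chain} for $a=2$ shows that $f_1\in\fm$. Apply Proposition \ref{deform} with $f=f_1$, and let $S'$ and $\un y$ be the resulting extension and sequence. By Proposition \ref{locus} we have $V(\fb S')=Z(\F\otimes S')$. The map $R/\fb\to S'/\fb S'$ is faithfully flat, so an element which is not integral over an ideal remains so after this extension \cite[Proposition 1.6.2]{hs}. Hence $f_2,\ldots,f_s$ satisfy \eqref{chain} for the ideal $(J+f_1R)S'$. The inductive hypothesis gives $I_{\F\otimes S',M\otimes S'}(\un y)\ge s-1$, and so $\ha(\un x)\ge s$.
\end{proof}

Equality occurs in Theorem \ref{lower} with arbitrarily large values.

\begin{example}\label{ex}
Let $R=k[[X,Y,Z]]$ with $k$ algebraically closed, and let $m\ge1$. Put $u=(X,Y)\in R^2$ and $M=R^2/RZ^mu$. Then $D_1=0$, $D_2=Ru/RZ^mu\cong R/(Z^m)$, and $M/D_2$ is isomorphic to the ideal $(X,Y)R$. For $\F=\D$ we get $W\cong B=k[[Z]]$.

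The system of parameters $(X^r,Y^s,Z^t)$ is good for $t\ge m$. Put $E=R/(X^r,Y^s,Z^t)$. The annihilator of $Z^mu\in E^2$ is $(X^{r-1}Y^{s-1},Z^{t-m})E$. Hence
$$\ell\big(M/(X^r,Y^s,Z^t)M\big)=2rst-(rs-1)(t-m)=rst+rsm+(t-m).$$
The multiplicities of $M$ and $D_2$ are $rst$ and $rsm$, so
$$I_{\D,M}(X^r,Y^s,Z^t)=t-m.$$
This is the bound of Theorem \ref{lower} for the frame $R,R,(Z^m)$ and the ideal $J=(X,Y,Z^{t-m})$.
\end{example}

\section{The uniform estimate}

The purpose of this section is to prove (*). For non-negative functions we write $\varphi\lesssim\psi$ if $\varphi\le C\psi$ for some constant $C$, and $\varphi\asymp\psi$ if also $\psi\lesssim\varphi$. In this section constants may depend on the modules, the filtration and the number of elements in a sequence. They never depend on the ideals, frames or sequences that vary.

We denote by $e(J;N)$ the Hilbert-Samuel multiplicity, taken in the dimension of $N$. We use \cite[Theorem A]{kmqsy} in the following form: \emph{if $R$ is complete and $N\ne0$ is equidimensional, then $\ell(N/JN)\asymp e(J;N)$ as $J$ runs over the proper ideals with $\ell(N/JN)<\infty$.} The next two lemmas are close to results in \cite[Section 4]{kmqsy}.

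\begin{lemma}\label{compare}
Let $R$ be complete, and let $J$ run over the proper ideals with $\ell(N/JN)<\infty$.

(i) $\ell(N/JN)\asymp\sum_{\fp\in\Min N}e(J;R/\fp)$.

(ii) If $\Supp N'\subseteq\Supp N$, then $\ell(N'/JN')\lesssim\ell(N/JN)$.

(iii) If $B$ is a quotient ring of $R$ with $\Supp B=\Supp N$, then $\ell(N/JN)\asymp\ell(B/\overline{JB})$.
\end{lemma}

\begin{proof}
Let $\fp$ run over $\Min N$. A prime filtration of $N'$, and the quoted theorem for $R/\fp$ and $N/\fp N$, give
\begin{align*}
\ell(N'/JN')&\lesssim\sum_\fp\ell(R/(\fp+J))\lesssim\sum_\fp e(J;R/\fp)\\
&\le\sum_\fp e(J;N/\fp N)\lesssim\ell(N/JN).
\end{align*}
This proves (ii), and also (i) on taking $N'=N$. The sum in (i) is the same for $N$ and $B$, and it does not change when $J$ is replaced by the preimage of $\overline{JB}$. This proves (iii).
\end{proof}

Put $h(\un y;N)=\sum_{j\ge0}\ell(H_j(\un y;N))$.

\begin{lemma}\label{koszul}
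Let $R$ be complete with infinite residue field. Fix $N$ and $s$, and let $\un y$ run over the sequences of $s$ elements of $\fm$ with $\ell(N/\un yN)<\infty$. Then

(i) $\sum_{j\ge1}\ell(H_j(\un y;N))\le\sum_{a<s}h(\un y;K^a(N))$;

(ii) $h(\un y;N)\lesssim\ell(N/\un yN)$.
\end{lemma}

\begin{proof}
(i) Tensor the cohomological Koszul complex of $\un y$ on $N$ with the \v Cech complex on generators of $\fm$. Since the Koszul cohomology has finite length, we get a spectral sequence
$$H^b(\un y;H^a_\fm(N))\ \Longrightarrow\ H^{a+b}(\un y;N)\cong H_{s-a-b}(\un y;N).$$
The term on the left is Matlis dual to $H_b(\un y;K^a(N))$. Only terms with $a<s$ contribute to $H_j$ for $j\ge1$.

(ii) We use induction on $r=\dim N$, for all $s$ at once. The function $h$ is subadditive on short exact sequences. By a prime filtration and Lemma \ref{compare}(ii), we may assume that $N=R/\fp$. If $r=0$, then $h(\un y;N)=2^s$ and $\ell(N/\un yN)=1$.

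Let $r>0$. An invertible linear change of $\un y$ does not affect Koszul homology. As the residue field is infinite, we may therefore assume that $\un z=(y_1,\ldots,y_r)$ generates a reduction of $\un y(R/\fp)$. Adjoining one element to a sequence at most doubles $h$. Hence (i) gives
$$h(\un y;N)\le2^{s-r}h(\un z;N)\le2^{s-r}\Big(\ell(N/\un zN)+\sum_{a<r}h(\un z;K^a(N))\Big).$$
For $a<r$ the module $K^a(N)$ has dimension less than $r$ and support in $\Supp N$. By induction and Lemma \ref{compare}(ii), the right side is $\lesssim\ell(N/\un zN)$. Finally $\ell(N/\un zN)\asymp\ell(N/\un yN)$ by Lemma \ref{compare}(iii).
\end{proof}

\begin{theorem}\label{main}
Let $R$ be any Noetherian local ring and $\F$ a $d$-filtration of $M$. There is a constant $C>0$, depending only on $M$ and $\F$, such that the following hold for every good sequence $\un x$.

(i) $\ha(\un x)\le C\,\ell(W/\un xW)$.

(ii) If $x_j\in J\fc_j$ for all $j$, where $J$ is an ideal and $(\fc_j)$ is a frame, then $\ell(W/JW)\le C\,\ha(\un x)$.

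(iii) For all $n_1,\ldots,n_d\ge2$,
$$C^{-1}\ell\big(W/\un x(\un n)W\big)\ \le\ \ha(\un x(\un n))\ \le\ C\,\ell\big(W/\un x(\un n)W\big).$$
\end{theorem}

\begin{proof}
Let $S$ be a scalar extension of $R$. By Proposition \ref{locus}, applied over $R$ and over $S$, the modules $W\otimes S$ and $W(\F\otimes S)$ have the same support. In view of Lemma \ref{compare}(ii), we may assume that $R=S$.

(i) Put $\fq=\un xR$ and $L_i=D_i/D_{i-1}$. For a subquotient $N$ of $M$ with $\dim N\le i$, let $e^{(i)}(N)$ be $e(\fq;N)$ if $\dim N=i$, and zero otherwise. Since $x_{i+1},\ldots,x_d$ kill $F_i$, additivity gives
$$e(x_1,\ldots,x_i;F_i)=e^{(i)}(F_i)=e^{(i)}(L_i)-e^{(i)}(D_i/F_i).$$
Also $\ell(M/\fq M)\le\sum_i\ell(L_i/\fq L_i)$. Therefore
\begin{equation}\label{upper}
\ha(\un x)\le\sum_{i=0}^d\big(\ell(L_i/\fq L_i)-e^{(i)}(L_i)\big)+\sum_{i=0}^de^{(i)}(D_i/F_i).
\end{equation}

The number $e^{(i)}(D_i/F_i)$ is a fixed linear combination of the $e(\fq;R/\fp)$, where $\fp\in\Supp D_i/F_i$ and $\dim R/\fp=i$. These primes lie in the support of $K^i(D_i/F_i)$. By Lemma \ref{compare}, the second sum in \eqref{upper} is $\lesssim\ell(W/\fq W)$.

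In the first sum, the term with $i=0$ is not positive. Let $i\ge1$ and $L_i\ne0$, so that $\dim L_i=i$. Choose $\un z=(z_1,\ldots,z_i)$ in $\fq$ generating a reduction of $\fq$ modulo $\Ann L_i$. By Lemma \ref{koszul},
\begin{align*}
\ell(L_i/\fq L_i)-e^{(i)}(L_i)&\le\ell(L_i/\un zL_i)-e(\un z;L_i)\le\sum_{j\ge1}\ell(H_j(\un z;L_i))\\
&\lesssim\sum_{a<i}\ell\big(K^a(L_i)/\un zK^a(L_i)\big).
\end{align*}
Each $K^a(L_i)$ here is killed by $\Ann L_i$ and is a summand of $W$. By Lemma \ref{compare}(iii), the last sum is $\lesssim\ell(W/\fq W)$.

(ii) This follows from Theorem \ref{lower} and Lemma \ref{compare}(iii).

(iii) The upper bound is (i) for $\un x(\un n)$. For the lower bound, apply (ii) to $\un x(\un n)$ with $\fc_j=(x_j,\ldots,x_d)$ and $J=(x_1^{n_1-1},\ldots,x_d^{n_d-1})$. For any module $N$ and element $y$ we have
\begin{equation}\label{power}
\ell(N/y^mN)\le m\,\ell(N/yN).
\end{equation}
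Since $n_j\le2(n_j-1)$, it follows that $\ell(W/\un x(\un n)W)\le2^d\ell(W/JW)$. Enlarging $C$ completes the proof.
\end{proof}

Taking $t=m$ in Example \ref{ex} gives a good system of parameters with $I_{\D,M}(\un x)=0$, although $\dim W=1$. So the restriction $n_j\ge2$ in (iii) cannot be dropped. That $\ha(\un x)$ can vanish when $M$ is not sequentially Cohen-Macaulay was already observed in \cite{cc1}. For the trivial filtration no restriction is needed.

\begin{corollary}\label{classical}
Let $\dim M=d$. As $\un x$ runs over all systems of parameters of $M$,
$$\ell(M/\un xM)-e(\un x;M)\ \asymp\ \sum_{j<d}\ell\big(0:_{H^j_\fm(M)}\un x\big).$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}(i) and (ii) to the trivial filtration, with $\fc_j=R$ and $J=\un xR$. By Proposition \ref{locus} and Lemma \ref{compare}(ii), we may replace $W$ by $\bigoplus_{j<d}K^j(M)$.
\end{proof}

\section{Parametric characterizations}

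From now on $\dim M=d\ge1$, and $\F$ is a $d$-filtration of $M$. We show that the sequentially generalized Cohen-Macaulay property follows from one inequality for one system of parameters. Recall that $M$ has this property if and only if every non-zero $D_i/D_{i-1}$ is generalized Cohen-Macaulay \cite[Lemma 3.3]{cc2}. Equivalently, $H^j_\fm(D_i/D_{i-1})$ has finite length whenever $j<i$. As in \cite{cc2}, $I_\F(M)$ is the supremum of $\ha(\un x)$ over all good systems of parameters.

We first make Theorem \ref{lower} numerical. The resulting bound depends on $M$ only through $\dim W$.

\begin{proposition}\label{binom}
Suppose that $W\neq0$, and put $p=\dim W$. Let $(\fc_j)$ be a frame, let $n\ge1$, and let $\un x$ be a system of parameters with $x_j\in\fm^n\fc_j$ for all $j$. Then
$$\ha(\un x)\ \ge\ \binom{n+p-1}{p}.$$
\end{proposition}

\begin{proof}
Let $(B,\fn)$ be the ring of Theorem \ref{lower}. It has dimension $p$, and $\ha(\un x)\ge\ell(B/\overline{\fn^n})$. Choose $z_1,\ldots,z_p\in\fn$ whose classes in $\fn/\fn^2$ are algebraically independent in the associated graded ring of $B$.

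We claim that the monomials of degree $a$ in the $z_i$ are linearly independent in the vector space $\overline{\fn^a}/\overline{\fn^{a+1}}$. Let $u$ be a linear combination of them with some unit coefficient. Then $u^m\notin\fn^{am+1}$ for all $m\geq1$. If $u$ were integral over $\fn^{a+1}$, there would be $c$ with $u^m\in\fn^{(a+1)(m-c)}$ for all $m\ge c$. This is a contradiction for large $m$.

So $\ell(B/\overline{\fn^n})$ is at least the number of monomials of degree less than $n$ in $p$ variables.
\end{proof}

\begin{theorem}\label{char}
For a $d$-filtration $\F$ of $M$, the following are equivalent.

(i) $M$ is sequentially generalized Cohen-Macaulay, and $\dim D_i/F_i<i$ for all $i\ge1$.

(ii) $I_\F(M)<\infty$.

(iii) For some $n\ge1$, there is a good system of parameters $\un x$ in $\fm^n$ with $\ha(x_1^2,\ldots,x_d^2)<n$.

(iv) For some $n\ge1$ and some frame $(\fc_j)$, there is a system of parameters $\un x$ with $x_j\in\fm^n\fc_j$ for all $j$ and $\ha(\un x)<n$.

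\noindent In particular, $M$ is sequentially generalized Cohen-Macaulay if and only if (iii) holds for some $\F$.
\end{theorem}

\begin{proof}
The module $K^i(D_i/F_i)$ is zero if $\dim D_i/F_i<i$, and has dimension $i$ otherwise. So (i) says exactly that $\ell(W)<\infty$.

(i)$\Rightarrow$(ii). Theorem \ref{main}(i) gives $I_\F(M)\le C\ell(W)$.

(ii)$\Rightarrow$(iii). Take $n>I_\F(M)$ and the $n$-th powers of any good system of parameters.

(iii)$\Rightarrow$(iv). We have $x_j^2\in\fm^n(x_j,\ldots,x_d)$, and Remark \ref{rmk}(ii) applies.

(iv)$\Rightarrow$(i). If $p=\dim W\ge1$, Proposition \ref{binom} gives $\ha(\un x)\ge\binom{n+p-1}{p}\ge n$, a contradiction.

For the last assertion, note that $\F=\D$ satisfies the second condition of (i).
\end{proof}

Conditions (ii) and (iii) of \cite[Theorem 5.2]{cc2} each imply our condition (iii) at once, by passing to high powers. The trivial filtration gives the following criterion.

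\begin{corollary}\label{gcm}
$M$ is generalized Cohen-Macaulay if and only if, for some $n\ge1$, there is a system of parameters $\un x$ in $\fm^n$ with $\ell(M/\un xM)-e(\un x;M)<n$.
\end{corollary}

\begin{proof}
If $I_M$ is bounded, take $n$ larger than the bound. For the converse, use (iv)$\Rightarrow$(ii) of Theorem \ref{char} with $\F$ trivial and $\fc_j=R$.
\end{proof}

None of the bounds in this section can be improved.

\begin{example}
(1) In Example \ref{ex} take $m=n$. The system of parameters $\un x=(X^n,Y^n,Z^n)$ is good, lies in $\fm^n$, and has $I_{\D,M}(x_1^2,x_2^2,x_3^2)=n$. But $M$ is not sequentially generalized Cohen-Macaulay, since $\dim W=1$.

(2) Let $n,p\ge1$, and let $\mu_1,\ldots,\mu_r$ be the monomials of degree $n$ in $X_1,\ldots,X_p$. Put $R=k[[X_1,\ldots,X_p,Y_1,\ldots,Y_r]]$ and $M=R\oplus R/(Y_1,\ldots,Y_r)$. For the trivial filtration we have $\dim W=p$. The system of parameters
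$$\un x=(X_1^n,\ldots,X_p^n,\,Y_1^n-\mu_1,\ldots,Y_r^n-\mu_r)$$
lies in $\fm^n$, and
$$I_M(\un x)=\ell\big(k[[X_1,\ldots,X_p]]/(X_1,\ldots,X_p)^n\big)=\binom{n+p-1}{p}.$$
So Proposition \ref{binom} is sharp for all $n,p\ge1$. The case $p=1$ shows that Corollary \ref{gcm} is sharp.
\end{example}

\section{The function $\ha(\un x(\un n))$}

The function $\ha(\un x(\un n))$ need not be a polynomial for large $\un n$, even when $\F$ is trivial \cite{gk}. In this last section we show that it always has the order of growth of an explicit piecewise monomial function.

Fix a good system of parameters $\un x$; constants may now depend on $\un x$, but not on $\un n$. If $W=0$, the function vanishes by Theorem \ref{main}(i). Suppose that $W\ne0$. For a non-maximal prime $\fp\in\Supp W\subseteq\Spec\widehat R$ put
$$n(\fp)=\min\{n_j:\ x_j\notin\fp\}.$$
Define
$$\Phi(\un n)=\max\ n(\fp_1)n(\fp_2)\cdots n(\fp_s),$$
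where the maximum is over all chains $\fp_1\subsetneq\ldots\subsetneq\fp_s$ of non-maximal primes in $\Supp W$. The empty chain contributes $1$.

\begin{theorem}\label{growth}
For $n_1,\ldots,n_d\ge2$ we have $\ha(\un x(\un n))\asymp\Phi(\un n)$. In particular, for each permutation $\sigma$, this function lies between two positive multiples of one polynomial of degree $\dim W$ on the region $2\le n_{\sigma(1)}\le\ldots\le n_{\sigma(d)}$.
\end{theorem}

\begin{proof}
For $\fp\in\Supp W$ put $\lambda_\fp(\un n)=\ell(\widehat R/(\fp+\un x(\un n)\widehat R))$. Define $\Phi_\fp$ like $\Phi$, using only primes that contain $\fp$. By Theorem \ref{main}(iii) and Lemma \ref{compare},
$$\ha(\un x(\un n))\asymp\sum_{\fp\in\Min W}\lambda_\fp(\un n).$$
Also $\Phi=\max_{\fp\in\Min W}\Phi_\fp$. So it suffices to prove $\lambda_\fp\asymp\Phi_\fp$ for each fixed $\fp\in\Supp W$.

We use induction on $\dim\widehat R/\fp$. If $\fp$ is maximal, both functions equal $1$. Otherwise
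$$\Phi_\fp(\un n)=n(\fp)\max_{\fq\supsetneq\fp}\Phi_\fq(\un n).$$
Only finitely many different functions $\Phi_\fq$ occur, since the function $n(\fq)$ depends only on the set of $j$ with $x_j\notin\fq$.

For each $j$ with $x_j\notin\fp$, fix a prime filtration of $\widehat R/(\fp,x_j)$. Its factors have the form $\widehat R/\fq$ with $\fq\supsetneq\fp$. By \eqref{power} we have $\lambda_\fp\le n_j\sum_\fq\lambda_\fq$, the sum being over these factors. Choosing $j$ with $n_j=n(\fp)$ and using induction, we get $\lambda_\fp\lesssim\Phi_\fp$.

For the reverse inequality it is enough, by induction, to show that $n(\fp)\lambda_\fq\lesssim\lambda_\fp$ for each fixed $\fq\supsetneq\fp$. Rounding each $n_j$ up to a power of $2$ changes both sides by bounded factors, by \eqref{power}. So we may assume that $m=n(\fp)$ divides $n_j$ whenever $x_j\notin\fp$. Let $J$ be the ideal of $\widehat R$ generated by the $x_j^{n_j/m}$ with $x_j\notin\fp$. Modulo $\fp$, the sequence $\un x(\un n)$ generates a reduction of $J^m$. For $\fa=\fp$ and for $\fa=\fq$, Lemma \ref{compare}(i) therefore gives
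$$\lambda_\fa(\un n)\asymp e(J^m;\widehat R/\fa)\asymp m^{\dim\widehat R/\fa}\,\ell(\widehat R/(\fa+J)).$$
Since $\dim\widehat R/\fp>\dim\widehat R/\fq$ and $\fp+J\subseteq\fq+J$, we obtain $m\lambda_\fq\lesssim\lambda_\fp$.

Finally, on a region where the order of the $n_j$ is fixed, each $n(\fp)$ is one of the variables. There $\Phi$ is the maximum of finitely many monomials, whose largest degree is $\dim W$. It is comparable to their sum.
\end{proof}

Recall that $p_\F(M)$ is the least degree of a polynomial bounding $\ha(\un x(\un n))$ from above, the zero polynomial having degree $-\infty$. The polynomial type $p(N)$ is this invariant for the trivial filtration of $N$; it is $-\infty$ if $N$ has finite length. The following formula extends the first equality of \cite[Theorem 1.2]{cct} to all filtrations and all local rings.

\begin{corollary}\label{type}
For every $d$-filtration $\F$ of $M$,
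$$p_\F(M)=\dim W=\max\Big(\{p(D_i/D_{i-1}):1\le i\le d\}\cup\{i:\dim D_i/F_i=i\}\Big).$$
\end{corollary}

\begin{proof}
The first equality is clear if $W=0$. Otherwise put $p=\dim W$. We have $\Phi(n,\ldots,n)=n^p$, so $p_\F(M)\ge p$ by Theorem \ref{growth}. The ideal $\un x(\un n)R$ contains $(\un xR)^{n_1+\ldots+n_d}$. So Theorem \ref{main}(i) gives $\ha(\un x(\un n))\lesssim(n_1+\ldots+n_d)^p$ for all positive $n_j$, and $p_\F(M)\le p$.

For a trivial filtration, the first equality and Proposition \ref{locus} give $p(N)=\max_{j<\dim N}\dim K^j(N)$. The second equality now follows from the definition of $W$.
\end{proof}

We close by noting that the two constants in Theorems \ref{main} and \ref{growth} cannot in general be replaced by an asymptotic formula of the shape $cn^p$ along the diagonal.

\begin{example}
Let $R=k[[X,Y,Z]]$, where $k$ has characteristic $2$. Give $M=R\oplus R/(X+Y+Z)$ the trivial filtration. Then
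$$I_M(X^n,Y^n,Z^n)=\ell\big(k[[X,Y]]/(X^n,Y^n,(X+Y)^n)\big).$$
This length is $1$ for $n=1$ and $7$ for $n=3$. By flatness of the Frobenius map, doubling $n$ multiplies it by $4$. So it equals $n^2$ for $n=2^a$, and $7n^2/9$ for $n=3\cdot2^a$.
\end{example}

\end{document}
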